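\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[A Short Proof of the Chord-Arc Estimate for Graphs]
{A Short Proof of the Chord-Arc and In-Radius Estimates for Graphical Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

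\begin{document}

\begin{abstract}
We give a short proof of Reznikov's chord-arc estimate and in-radius bound for
graphs with bounded second fundamental form in a Riemannian product
$N\times\RR$. Both follow from the fact that the parallel hypersurfaces of a
graph are again graphs. The constants are explicit and independent of the
dimension, and the in-radius bound no longer involves the injectivity radius
of $N$.
\end{abstract}

\maketitle

\section{Introduction}

Two points of a hypersurface can be close in the ambient space and far apart
along the hypersurface. Chord-arc estimates rule this out. They were studied by
Semmes \cite{Sem91} for hypersurfaces that are nearly flat at all scales, and by
Colding and Minicozzi \cite{CM08} for embedded minimal disks. Reznikov
\cite{Rez26} recently proved one for graphs of bounded curvature and arbitrary
slope, and deduced from it a lower bound for the in-radius. We reprove both of
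these theorems by a different and much shorter argument.

Throughout, $N$ is a complete Riemannian manifold, $\Omega\subseteq N$ is open,
and $\Sigma\subset N\times\RR$ is the graph of a smooth function
$u:\Omega\to\RR$. We write $\pi:N\times\RR\to N$ for the projection, $t$ for the
coordinate on $\RR$, and $\hat x=(x,u(x))$. The distance to $\partial\Omega$ is
$\infty$ if this set is empty. We fix constants $\kappa,K\geq0$ with
\[
  \|A_\Sigma\|\leq\kappa,\qquad |\sec_N|\leq K,
\]
where $\|A_\Sigma\|$ is the operator norm of the shape operator. In particular,
one may take for $\kappa$ and $K$ the $C^0$ norms of the second fundamental form
and of the curvature tensor, as in \cite{Rez26}.

\begin{theorem}[Chord-arc estimate]\label{thm:chord-arc}
Let $\gamma$ be a minimizing geodesic of $N$ from $x$ to $y$, of length $r$.
Suppose that $0<\varepsilon\leq r$ and that $\Omega$ contains the
$\varepsilon$-neighborhood of $\gamma$. If
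\[
  \delta:=r^2\bigl(\kappa\varepsilon^{-1}+K\bigr)\leq\tfrac1{10},
\]
then
\[
  d_\Sigma(\hat x,\hat y)\leq(1+10\delta)\,d_{N\times\RR}(\hat x,\hat y).
\]
\end{theorem}

This is \cite[Theorem~1.1]{Rez26} with explicit constants. The tilted cylinder
in \cite[Section~5]{Rez26} shows that the order of the error term is optimal.

The second theorem concerns the in-radius $r_*(p)$, which measures how large a
ball tangent to $\Sigma$ at $p$ on a given side can be without meeting $\Sigma$
(Definition~\ref{def:in-radius}).

\begin{theorem}[In-radius bound]\label{thm:in-radius}
For every $p\in\Sigma$ and both orientations of $\Sigma$,
\[
  r_*(p)^{-1}\leq
  \max\bigl\{\kappa+K^{1/2},\ 2\,d(\pi(p),\partial\Omega)^{-1}\bigr\}.
\]
\end{theorem}

This implies \cite[Theorem~1.2]{Rez26}, where the right-hand side is
$C(\kappa+K^{1/2})+4\rho(p)^{-1}$, with $C$ dimensional and
$\rho(p)=\min\{d(\pi(p),\partial\Omega),\inj(N)\}$.

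The proofs start from one observation. The field $\partial_t$ is parallel, so the
normal flow of $\Sigma$ preserves the vertical component of the normal. Before
the first focal point, the number of sheets over a point of $N$ therefore cannot
change, and the parallel hypersurfaces are disjoint graphs
(Section~\ref{sec:parallel}). Theorem~\ref{thm:in-radius} follows at once
(Section~\ref{sec:in-radius}). For Theorem~\ref{thm:chord-arc} we work in the
flat strip $\gamma\times\RR$. We truncate the chord from $\hat x$ to $\hat y$
between the two parallel graphs at distance $\varepsilon/3$, and project the
resulting path to $\Sigma$ along normal geodesics. Each step increases length by
a factor $1+O(\delta)$ (Section~\ref{sec:chord-arc}).

\begin{remark}
The proof in \cite{Rez26} treats the Euclidean case by a case analysis, involving
nearly parallel level sets of $u$, a reduction to dimension two and a barrier
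argument. It then passes to curved $N$ by gluing harmonic coordinates along
$\gamma$, and obtains the in-radius bound through a holonomy estimate. None of
these steps is needed here. We use no result of \cite{Rez26}, and the only
comparison geometry required is the Riccati estimate proved in
Appendix~\ref{sec:appendix}.
\end{remark}

\subsection*{Related work}
Theorem~\ref{thm:in-radius} belongs to the family of Blaschke's rolling theorem
\cite{Bla16}. A close relative is due to Howard \cite{How99}, who gave conditions
under which the rolling radius equals the focal distance; one of them is that the
manifold be the complement of a bounded starlike domain in Euclidean space.
Parallel hypersurfaces of graphs are a familiar tool. For example, Liang
\cite{Lia26} uses the fact that a suitable parallel hypersurface of a semi-convex
Euclidean graph is a graph with the same angle function. Counting the sheets of a
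proper local diffeomorphism is the classical argument for Hadamard's global
inverse theorem \cite{Had06}.

The Lipschitz bound for the nearest-point projection goes back to Federer
\cite[Theorem~4.8(8)]{Fed59}. For a Euclidean set of positive reach it yields a
chord-arc estimate for chords shorter than twice the reach; see \cite{BLW19} for
the sharp form. In Theorem~\ref{thm:chord-arc} the chord may be arbitrarily long
and may leave the tubular neighborhood, which is why we truncate it. The planar
Lemma~\ref{lem:planar} is a variant of the argument in Case~2a of
\cite[Lemma~3.1]{Rez26}. Finally, \cite{Rez26} announces an approach to
inscribed-curvature estimates that avoids the chord-arc estimate. We have not
seen that work, and it may overlap with our proof of
Theorem~\ref{thm:in-radius}.

\section{Parallel Graphs at the Curvature Scale}\label{sec:parallel}

In this section we construct a tubular neighborhood of $\Sigma$ foliated by
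graphs. Let $\nu$ be the upward unit normal, and for $p\in\Sigma$ and $s\in\RR$
put
\[
  E(p,s)=E_s(p):=\exp_p(s\nu(p)),\qquad \nu_s(p):=\partial_sE(p,s).
\]
The curvature scale is described by
\[
  m(s):=1-\kappa|s|-Ks^2,\qquad I:=\{s\in\RR: m(s)>0\}.
\]
By the Riccati estimate (Lemma~\ref{lem:riccati}), for $s\in I$ the map $E_s$ is
an immersion with unit normal $\nu_s$, and its shape operator $A_s$ and its
differential satisfy
\begin{equation}\label{eq:riccati}
  \|A_s\|\leq\frac{\kappa+K|s|}{m(s)},\qquad
  |dE_s(w)|\geq m(s)|w|\quad\text{for all }w\in T\Sigma.
\end{equation}
To stay away from the boundary we restrict to the open sets
\[
  W:=\{(z,s)\in\Omega\times I: |s|<d(z,\partial\Omega)\},\qquad
  V:=\{(p,s)\in\Sigma\times I:(\pi E(p,s),s)\in W\}.
\]

\begin{proposition}[Parallel graphs]\label{prop:parallel}
There is a smooth function $(z,s)\mapsto u_s(z)$ on $W$, strictly increasing in
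$s$ and with $u_0=u$, such that $E$ maps $V$ diffeomorphically onto the open set
\[
  U:=\{(z,u_s(z)):(z,s)\in W\}.
\]
The inverse $(P,f):U\to\Sigma\times I$ satisfies $f(z,u_s(z))=s$ and
$P|_\Sigma=\mathrm{Id}$, and
\begin{equation}\label{eq:tube}
  \|\Hess f\|\leq\frac{\kappa+K|f|}{m(f)},\qquad \|dP\|\leq\frac1{m(f)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the map $\Psi:V\to W$ given by $\Psi(p,s)=(\pi E(p,s),s)$. Both
$\partial_t$ and $\nu_s$ are parallel along the normal geodesics, so
\begin{equation}\label{eq:angle}
  \ip{\nu_s,\partial_t}=\ip{\nu,\partial_t}>0.
\end{equation}
Thus the immersion $E_s$ has no vertical tangent vectors. It follows that
$\pi\circ E_s$ is a local diffeomorphism, and hence so is $\Psi$.

The map $\Psi$ is also proper. Indeed, suppose that
$\Psi(p_i,s_i)=(z_i,s_i)\to(z,s)\in W$. Since $d(\pi(p_i),z_i)\leq|s_i|$, the
points $\pi(p_i)$ eventually lie in a fixed closed ball about $z$ of radius less
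than $d(z,\partial\Omega)$. This ball is a compact subset of $\Omega$, so a
subsequence of $p_i$ converges to some $p\in\Sigma$. By continuity
$\pi E(p,s)=z$, and so $(p,s)\in V$.

For a proper local diffeomorphism, the number of preimages is finite and locally
constant on the target. Each $(z,s)\in W$ is joined to $(z,0)$ by a segment in
$W$, and $(z,0)$ has exactly one preimage, namely $(\hat z,0)$. Therefore $\Psi$
is a diffeomorphism, and we may define $u_s$ by
\[
  E\circ\Psi^{-1}(z,s)=(z,u_s(z)).
\]
Clearly $u_0=u$. Differentiate this identity in $s$ and take the inner product
with $\nu_s$. Since $\nu_s$ is orthogonal to the image of $dE_s$, we obtain
$1=(\partial_su_s)\ip{\partial_t,\nu_s}$, and \eqref{eq:angle} gives
$\partial_su_s>0$. Hence $E\circ\Psi^{-1}$ is an injective local diffeomorphism,
and $E:V\to U$ is a diffeomorphism onto an open set.

Finally, at the point $E(p,s)$ we have $\nabla f=\nu_s$. Both $\Hess f$ and $dP$
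vanish on $\nu_s$, and on $\nu_s^\perp$ they are given by $A_s$ and $(dE_s)^{-1}$
respectively. So \eqref{eq:tube} follows from \eqref{eq:riccati}.
\end{proof}

\section{Chord-Arc Bound}\label{sec:chord-arc}

We now prove Theorem~\ref{thm:chord-arc}, by reducing it to the case of plane
curves.

\subsection*{The planar model}
For a graph in the plane, the chord-arc ratio is controlled by the curvature and
the width, whatever the height.

\begin{lemma}\label{lem:planar}
Suppose that the graph of $v\in C^2([a,b])$ has curvature at most $k$ in absolute
value. Then its length $L$ and the distance $d$ between its endpoints satisfy
$d\geq(1-k(b-a))L$.
\end{lemma}

\begin{proof}
Let $\theta=\arctan v'$. The curvature is $(\sin\theta)'$, so $\sin\theta$ varies
by at most $k(b-a)$. By the mean value theorem, the inclination $\theta_0$ of the
chord is a value of $\theta$. Put $\alpha=|\theta-\theta_0|/2$ and
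$\beta=|\theta+\theta_0|/2$. Then
$\alpha+\beta=\max\{|\theta|,|\theta_0|\}<\pi/2$, so $\sin\alpha\leq\cos\beta$
and
\[
  1-\cos(\theta-\theta_0)=2\sin^2\alpha\leq2\sin\alpha\cos\beta
  =|\sin\theta-\sin\theta_0|\leq k(b-a).
\]
Since $d$ is the integral of $\cos(\theta-\theta_0)$ with respect to arclength,
the lemma follows.
\end{proof}

\subsection*{Reduction to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:chord-arc}]
We may assume that $u(x)\leq u(y)$. Parametrize $\gamma$ by arclength on $[0,r]$.
The map $(a,t)\mapsto(\gamma(a),t)$ identifies the Euclidean strip
$[0,r]\times\RR$ with a totally geodesic surface in $N\times\RR$. Accordingly we
write $u_s(a)$ for $u_s(\gamma(a))$ and $f(a,t)$ for $f(\gamma(a),t)$.

For $|s|<\varepsilon$ we have
\[
  m(s)\geq1-\kappa\varepsilon-K\varepsilon^2
  =1-\delta\varepsilon^2r^{-2}\geq1-\delta,
\]
and so $(\gamma(a),s)\in W$ for all $a\in[0,r]$. Set $\eta=\varepsilon/3$. By
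Proposition~\ref{prop:parallel}, the band
\[
  S:=\{(a,t):0\leq a\leq r,\ u_{-2\eta}(a)\leq t\leq u_{2\eta}(a)\}
\]
lies in $U$, and $|f|\leq2\eta$ on it. Let $Df$ and $D^2f$ denote the gradient
and Hessian of $f$ within the strip. As the strip is totally geodesic, $D^2f$ is
the restriction of $\Hess f$. Thus \eqref{eq:tube} gives, on $S$,
\begin{equation}\label{eq:band}
  \|dP\|\leq\frac1{1-\delta},\qquad
  \|D^2f\|\leq\lambda:=\frac{\kappa+K\varepsilon}{1-\delta},
  \qquad\text{where}\quad
  \lambda r^2\leq\frac{10}{9}\delta\varepsilon\leq\frac{\varepsilon}{9}.
\end{equation}

\begin{claim}\label{claim:curvature}
The plane curve $t=u_\eta(a)$ has curvature at most $4\delta/r$ in absolute value
at all its points with $t\leq u(y)$. The same holds for the curve
$t=u_{-\eta}(a)$ at all its points with $t\geq u(x)$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $t=u_\eta(a)\leq u(y)$. The inequalities $u_0(b)<t<u_{2\eta}(b)$
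hold at $b=a$, and the first fails at $b=r$ because $u_0(r)=u(y)$. Let
$b\in(a,r]$ be the first point at which one of them fails. The horizontal segment
from $(a,t)$ to $(b,t)$ lies in $S$, and $f(b,t)$ is $0$ or $2\eta$, while
$f(a,t)=\eta$. By Taylor's formula and \eqref{eq:band},
\[
  r\,|Df(a,t)|\geq\eta-\frac{\lambda r^2}{2}\geq\frac{5\varepsilon}{18}.
\]
Our curve is a level curve of $f$, so its curvature at $(a,t)$ is at most
\[
  \frac{\|D^2f(a,t)\|}{|Df(a,t)|}\leq\frac{18\lambda r}{5\varepsilon}
  \leq\frac{4\delta}{r}.
\]
If $t=u_{-\eta}(a)\geq u(x)$, argue in the same way with the inequalities
$u_{-2\eta}(b)<t<u_0(b)$, moving from $b=a$ towards $b=0$.
\end{proof}

Let $\ell$ be the affine function on $[0,r]$ with $\ell(0)=u(x)$ and
$\ell(r)=u(y)$. Since $\gamma$ is minimizing, the graph of $\ell$ has length
$d_{N\times\RR}(\hat x,\hat y)$. Truncate $\ell$ by setting
\[
  v:=\max\{u_{-\eta},\min\{\ell,u_\eta\}\}.
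\]
Then $v$ is Lipschitz and agrees with $\ell$ at $0$ and $r$, so its graph
$\Gamma$ is a path in $S$ from $\hat x$ to $\hat y$.

Let $(a,b)$ be a component of the open set $\{v\neq\ell\}$. Throughout this
interval, either $v=u_\eta<\ell\leq u(y)$ or $v=u_{-\eta}>\ell\geq u(x)$. In both
cases Claim~\ref{claim:curvature} bounds the curvature of the graph of
$v|_{[a,b]}$ by $4\delta/r$. The chord of this arc is the graph of
$\ell|_{[a,b]}$, so Lemma~\ref{lem:planar} gives
\[
  (1-4\delta)\int_a^b\sqrt{1+(v')^2}\leq\int_a^b\sqrt{1+(\ell')^2}.
\]
On $\{v=\ell\}$ we have $v'=\ell'$ almost everywhere. Summing, we find that
$\Gamma$ has length at most $(1-4\delta)^{-1}d_{N\times\RR}(\hat x,\hat y)$.
Now $P(\Gamma)$ is a path in $\Sigma$ from $\hat x$ to $\hat y$. By
\eqref{eq:band} and $\delta\leq1/10$,
\[
  \frac{d_\Sigma(\hat x,\hat y)}{d_{N\times\RR}(\hat x,\hat y)}
  \leq\frac1{(1-\delta)(1-4\delta)}\leq\frac1{1-5\delta}\leq1+10\delta.\qedhere
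\]
\end{proof}

\section{In-Radius Bound}\label{sec:in-radius}

We use the same notion of in-radius as \cite{Rez26}.

\begin{definition}\label{def:in-radius}
The in-radius $r_*(p)$ of $\Sigma$ at $p$, with respect to the unit normal
$\pm\nu$, is the supremum of those $s>0$ for which the open ball of radius $s$
about $\exp_p(\mp s\nu(p))$ is disjoint from $\Sigma$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:in-radius}]
Let $s\neq0$, of either sign, satisfy $|s|(\kappa+K^{1/2})<1$ and
$2|s|<d(\pi(p),\partial\Omega)$. Put $o=E(p,s)$ and $z=\pi(o)$. It suffices to
show that $d(o,\Sigma)=|s|$.

The first condition gives $Ks^2\leq K^{1/2}|s|<1-\kappa|s|$, so $s\in I$. Since
$d(z,\pi(p))\leq|s|$, the second gives $z\in\Omega$ and
$d(z,\partial\Omega)>|s|$. Thus $(p,s)\in V$. Moreover, the closed ball of radius
$|s|$ about $z$ lies in $\Omega$, so the intersection of $\Sigma$ with the closed
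ball of radius $|s|$ about $o$ is compact. It contains $p$, and hence there is a
point $q\in\Sigma$ nearest to $o$. By the first variation formula, $o=E(q,s')$
for some $s'$ with $|s'|=d(o,\Sigma)\leq|s|$. Then $(z,s')\in W$, that is,
$(q,s')\in V$. As $E$ is injective on $V$ by Proposition~\ref{prop:parallel}, we
conclude that $s'=s$.
\end{proof}

\appendix
\section{The Riccati Estimate}\label{sec:appendix}

The following is a standard consequence of the Riccati equation for parallel
hypersurfaces (see, for example, \cite{Esc87}). We include the proof to justify
the explicit constants. The notation is that of Section~\ref{sec:parallel}.

\begin{lemma}\label{lem:riccati}
For $s\in I$, the map $E_s$ is an immersion with unit normal $\nu_s$, and
\eqref{eq:riccati} holds.
\end{lemma}

\begin{proof}
Reversing the normal if necessary, we may take $s\geq0$. Fix $p\in\Sigma$ and a
nonzero $w\in T_p\Sigma$. Then $J(s)=dE_s(w)$ is a Jacobi field along
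$E(p,\cdot)$, orthogonal to $\nu_s$. As long as $dE_s$ remains injective at $p$,
we have, in a parallel frame,
\[
  J'=A_sJ,\qquad A_s'=-A_s^2-R(\cdot,\nu_s)\nu_s.
\]
The last term is a symmetric operator of norm at most $K$, since the sectional
curvatures of $N\times\RR$ lie in $[-K,K]$. So $\|A_s\|$ is locally Lipschitz,
with $\|A_0\|\leq\kappa$ and $\|A_s\|'\leq\|A_s\|^2+K$ almost everywhere. On the
other hand, $\phi(s):=(\kappa+Ks)/m(s)$ satisfies $\phi(0)=\kappa$ and, because
$0<m\leq1$,
\[
  \phi'=\frac{(\kappa+Ks)(\kappa+2Ks)}{m^2}+\frac Km\geq\phi^2+K.
\]
Comparison of ordinary differential inequalities gives $\|A_s\|\leq\phi(s)$.
Consequently $(\log|J|)'\geq-\phi\geq m'/m$, and so $|J(s)|\geq m(s)|w|$. By
continuity, this last bound shows that there is no first $s\geq 0$ in $I$ at
which $dE_s$ fails to be injective at $p$. Both estimates therefore hold on all
of $I$.
\end{proof}

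\end{document}
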